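\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Risk}{\mathfrak{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\hth}{\widehat{\theta}}
\newcommand{\hf}{\widehat{f}}
\newcommand{\hpi}{\widehat{\pi}}
\newcommand{\hmu}{\widehat{\mu}}

\title{\bf The Limits of Structure-Agnostic\\ Functional Estimation via Weak Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balakrishnan, Kennedy and Wasserman showed that first-order debiasing cannot be improved, in the minimax sense, when all that is known about the nuisance parameters is that they are close to given pilot estimates. Their lower bounds cover three functionals. The proof compares mixtures of product measures over hypercubes, with a separate divergence bound for each model.

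We prove all three lower bounds from one short lemma, without priors, mixtures or a reduction to testing. The lemma says that along a weakly convergent sequence of perturbations, only the weak limit affects what an estimator can detect. A quadratic functional also responds to the oscillating part that the limit loses, and this discrepancy is exactly the second-order bias. The proof is self-contained, holds for every sample size and gives explicit constants.
\end{abstract}

\section{Introduction}

A common way to estimate a functional of an unknown distribution is to fit the nuisance components with a black-box method, and then apply a first-order correction on fresh data. The bias that remains is a square or a product of the nuisance errors. Under smoothness assumptions, higher-order corrections reduce it further \cite{BR88,RLTV08}. Balakrishnan, Kennedy and Wasserman \cite{BKW} asked whether any reduction is possible if one assumes only that the black box is accurate. Their main result, Theorem~1 of \cite{BKW}, says that it is not, for two quadratic functionals and for the expected conditional covariance.

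Their proof treats eight cases by the method of fuzzy hypotheses \cite{Tsy}. The hard cases concern the bias terms. There the pilot is perturbed by many bumps with random signs, and the resulting mixture must be shown to be close to a null distribution. This takes a $\chi^2$ calculation for Gaussian mixtures, another for densities, and the Hellinger bound of Robins, Tchetgen Tchetgen, Li and van der Vaart \cite[Theorem~2.1]{RTLV09} for the covariance.

These calculations determine how many bumps are enough. That number matters under smoothness constraints, which tie the height of a bump to its width. In a structure-agnostic model it plays no role. We may therefore fix the estimator and the sample size, and let the frequency of a single deterministic perturbation tend to infinity. The mean of the estimator then stops responding to the perturbation, while the functional stays displaced.

\medskip
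\noindent{\bf Our Contributions: }
\begin{enumerate}
\item Lemma~\ref{lem:weak} bounds the minimax risk from below using a weakly convergent sequence of perturbations. Its proof uses only the Cauchy--Schwarz inequality and weak compactness in Hilbert space.
\item We deduce the whole of \cite[Theorem~1]{BKW}, stated here as Theorem~\ref{thm:lb}. The sequence model and the covariance each take one construction, which gives both terms of the bound together. The density model takes two. Appendices~\ref{app:prelim} and~\ref{app:lb} contain the complete proof.
\item In Section~\ref{sec:disc} the same constructions give the exact constant of the bias term in two of the problems.
\end{enumerate}

\subsection{Related Work}

The framework and the theorem are due to \cite{BKW}. Jin and Syrgkanis \cite{JS} extend the theory to a large class of functionals that includes the covariance, using fuzzy hypotheses, Hellinger bounds and ham-sandwich partitions. Hu and Simchi-Levi \cite{HS} study a different black-box formulation of the partial linear model by means of finite mixtures built from orthogonal functions. Liu, Mukherjee and Robins \cite{LMR} take the lower bounds of \cite{BKW} as given and examine the admissibility of first-order estimators.

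The ideas behind our lemma are classical. The link between weak topologies and statistical indistinguishability goes back to Le Cam and Schwartz \cite{LS}. Ermakov \cite{Erm} develops it for both i.i.d.\ and Gaussian observations, and notes in particular that the densities $1+\sin(2\pi kx)$ cannot be uniformly distinguished from the uniform density. Janssen \cite{Jan} shows that any test has little power outside finitely many directions. Related impossibility results for functionals of a density appear in \cite{Don,RB90}. The Cauchy--Schwarz step is that of the Hammersley--Chapman--Robbins and constrained risk inequalities \cite{Ham,CR,BL,CL}, and identity \eqref{eq:K} below underlies Ingster's second-moment method \cite{IS}. What we add is a combination of these ideas that permits a nonzero weak limit, and the observation that it suffices for the structure-agnostic theorem.

Our constructions also borrow from earlier ones. Mixing the pilot density with a uniform density, and tilting it along its influence function, both appear in \cite{BKW}. Perturbing two regression functions with a common sign pattern appears in \cite{RTLV09,BKW}.

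\subsection{Notation}

We write $\|\cdot\|_2$ for the norm of $\ell_2$ or of Lebesgue $L^2$. In a Hilbert space, $g_k\wto g$ means that $\ip{g_k}{w}\to\ip{g}{w}$ for every $w$. The sample size $n\ge1$ is fixed throughout, so we write $r,s$ for the squared radii called $r_n,s_n$ in \cite{BKW}.

\section{Background}

We recall the three estimation problems.

\medskip
\noindent{\bf Quadratic Functional in the Gaussian Sequence Model: } The data are independent variables $y_j\sim N(\theta_j,1/n)$, $j\ge1$, with $\theta\in\ell_2$. The target is $Q(\theta)=\|\theta\|_2^2$.

\medskip
\noindent{\bf Quadratic Density Integral Functional: } The data are $n$ independent draws from a density $f$ on $\mathbb{R}^d$. The target is $T(f)=\int f^2$.

\medskip
\noindent{\bf Expected Conditional Covariance: } The data are $n$ independent copies of $(X,A,Y)$, where $X$ is uniform on $[0,1]^d$ and $A,Y\in\{0,1\}$. The nuisance functions are $\pi(x)=\E[A\mid X=x]$ and $\mu(x)=\E[Y\mid X=x]$. The target is $\psi=\E[\operatorname{cov}(A,Y\mid X)]$.

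\section{Main Results}

\subsection{The Black-Box Model}

Fix pilot estimates as follows: a vector $\hth\in\ell_2$, a density $\hf\le M$, and functions $\hpi,\hmu$ with values in $[\varepsilon,1-\varepsilon]$, where $\varepsilon>0$. The models of \cite{BKW} are
\begin{align*}
\Theta(r)&=\{\theta:\ \|\theta-\hth\|_2^2\le r\},\\
\mathcal{F}(r)&=\{\text{densities } f\le M:\ \|f-\hf\|_2^2\le r\},\\
\mathcal{G}(r,s)&=\{\text{laws of }(X,A,Y)\text{ as above}:\ \|\mu-\hmu\|_2^2\le r,\ \|\pi-\hpi\|_2^2\le s\}.
\end{align*}
For a functional $\Psi$ on a model $\mathcal{P}$, the minimax risk is
\[
\Risk=\inf_{\widehat\Psi}\sup_{P\in\mathcal{P}}\E_P\big(\widehat\Psi-\Psi(P)\big)^2 .
\]
We denote the three risks by $\Risk^{\theta}$, $\Risk^{f}$ and $\Risk^{\rm cov}$. Estimators may depend on the pilots and the radii. By Jensen's inequality, randomization does not help.

Two densities bounded by $M$ are within squared distance $2M$ of each other, and two $[0,1]$-valued functions on the unit cube are within squared distance $1$. Larger radii do not enlarge the models. We therefore take $r\le 2M$ in $\mathcal{F}(r)$ and $r,s\le1$ in $\mathcal{G}(r,s)$. Some such convention is needed because $T$ and $\psi$ are bounded, and the proofs in \cite{BKW} also truncate the radii.

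\subsection{Lower Bounds}

\begin{theorem}[Theorem 1 of \cite{BKW}, with explicit constants]\label{thm:lb}
For every $n\ge1$ and all pilots and radii as above, the following hold.
\begin{enumerate}
\item {\bf Gaussian Sequence Model: }
\[
\Risk^{\theta}\ge\frac1{128}\Big(r^2+\|\hth\|_2^2\min\Big\{r,\frac1n\Big\}\Big).
\]
\item {\bf Density Integral Functional: } With $\gamma=\int\hf^3-\big(\int\hf^2\big)^2$,
\[
\Risk^{f}\ge\frac1{128}\Big(r^2+\gamma\min\Big\{\frac rM,\frac1n\Big\}\Big).
\]
\item {\bf Expected Conditional Covariance: }
\[
\Risk^{\rm cov}\ge\frac{\varepsilon^4}{648}\Big(rs+\frac1n\Big).
\]
\end{enumerate}
\end{theorem}

In \cite{BKW}, $M$ and $\varepsilon$ are absorbed into the constants. Since $\min\{r/M,1/n\}\ge\min\{1,1/M\}\min\{r,1/n\}$, Theorem~\ref{thm:lb} gives all three bounds as stated there.

The proof is in Appendix~\ref{app:lb}. Each term comes from one of two kinds of perturbation. A fixed perturbation of size at most $n^{-1/2}$ in the direction of the influence function produces the variance term. An oscillating perturbation, whose size is limited only by the model, produces the bias term. Lemma~\ref{lem:weak} handles both, separately or added together.

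\subsection{Upper Bounds}

For comparison we record the standard guarantees for the first-order estimators
\begin{gather*}
\widehat Q=2\ip{y}{\hth}-\|\hth\|_2^2,\qquad
\widehat T=\frac2n\sum_{i=1}^n\hf(X_i)-\int\hf^2,\\
\widehat\psi=\frac1n\sum_{i=1}^n\big(A_i-\hpi(X_i)\big)\big(Y_i-\hmu(X_i)\big).
\end{gather*}

\begin{theorem}[see Theorem 2 of \cite{BKW}]\label{thm:ub}
On $\Theta(r)$, $\mathcal{F}(r)$ and $\mathcal{G}(r,s)$ respectively, the mean squared errors of $\widehat Q$, $\widehat T$ and $\widehat\psi$ are at most
\[
r^2+\frac{4\|\hth\|_2^2}{n},\qquad r^2+\frac{4\operatorname{var}_f(\hf(X))}{n},\qquad rs+\frac1n .
\]
\end{theorem}

Note that $\gamma$ is the variance of $\hf(X)$ when $X\sim\hf$. Thus the two theorems agree in their dependence on $n$, $r$ and $s$, provided $r\gtrsim1/n$ in the two quadratic problems.

\section{Discussion and Extensions}\label{sec:disc}

Passing to a limit loses very little, and the constructions give the following refinements with almost no further work.

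\begin{proposition}\label{prop:ext}
\leavevmode
\begin{enumerate}
\item In the sequence model, $r^2/4\le\Risk^\theta\le r^2/4+4\|\hth\|_2^2/n$.
\item If $\sqrt r+\sqrt s\le\varepsilon$, then $rs\le\Risk^{\rm cov}\le rs+1/n$.
\item For arbitrary $[0,1]$-valued pilots $\hpi,\hmu$, we have $\Risk^{\rm cov}\ge rs/1024$.
\end{enumerate}
\end{proposition}

By the second part, $\widehat\psi$ is asymptotically minimax, including the constant, when $r,s\to0$ and $nrs\to\infty$. The third part confirms, for the product term, a remark in \cite{BKW} that the pilots need not be bounded away from $0$ and $1$. The term $1/n$ does need such a condition, since $\hpi\equiv0$ and $s=0$ force $\psi=0$.

The factor $1/M$ in Theorem~\ref{thm:lb} cannot be dropped. Let $\hf$ put half of its mass at height $M$ and half at height $M/2$, so that $\gamma r=M^2r/16$. The plugin estimate $T(\hf)$ has squared error at most $\|f-\hf\|_2^2\,\|f+\hf\|_2^2\le4Mr$, which is much smaller than $\gamma r$ for large $M$.

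Our argument is specific to models that allow arbitrarily fast oscillation at a fixed amplitude. H\"older balls do not allow this, and the method does not replace the quantitative mixture bounds used for them.

\appendix

\section{Lower Bound Preliminaries}\label{app:prelim}

Fix a base law $P_0$ for the whole data set, with expectation $\E_0$. We index perturbations $P_g$ of it by elements $g$ of a Hilbert space $H$, with norm $\|\cdot\|$, and write $L_g=dP_g/dP_0$.
\begin{itemize}
\item \emph{Gaussian data.} Here $P_0$ has mean $\hth$, $H=\ell_2$, and $P_g$ has mean $\hth+g$. Then $L_g=\exp\big(n\sum_jg_j(y_j-\hth_j)-n\|g\|^2/2\big)$.
\item \emph{I.i.d.\ data $Z_1,\dots,Z_n$.} Here $P_0=p_0^{\otimes n}$ and $H=L^2(p_0)$. For $g\ge-1$ with mean zero under $p_0$, let $P_g=((1+g)p_0)^{\otimes n}$. Then $L_g=\prod_i(1+g(Z_i))$.
\end{itemize}
The Gaussian moment generating function in the first case, and independence in the second, give
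\begin{equation}\label{eq:K}
\E_0[L_gL_h]=K(\ip gh),\qquad\text{where } K(x)=e^{nx}\ \text{ or }\ K(x)=(1+x)^n\ \text{ respectively.}
\end{equation}
In both cases $K$ is continuous and $K(x)\le e^{nx}$ for $x\ge0$.

\begin{lemma}\label{lem:weak}
Suppose that the model contains $P_0$ and $P_{g_1},P_{g_2},\dots$, where $(g_k)$ is bounded in $H$,
\[
g_k\wto g\qquad\text{and}\qquad\Psi(P_{g_k})-\Psi(P_0)\to\Delta .
\]
Then $\Risk\ge\Delta^2/(1+e^{n\|g\|^2/2})^2$. In particular, $\Risk\ge\Delta^2/4$ if $g=0$, and $\Risk\ge\Delta^2/8$ if $\|g\|^2\le1/n$.
\end{lemma}

\begin{proof}
By \eqref{eq:K}, the sequence $(L_{g_k})$ is bounded in $L^2(P_0)$. Passing to a subsequence, we may assume that it has a weak limit $L$. Then
\[
\E_0L^2=\lim_j\lim_k\E_0[L_{g_j}L_{g_k}]=\lim_j\lim_kK(\ip{g_j}{g_k})=K(\|g\|^2)\le e^{n\|g\|^2}.
\]
Let $\widehat\Psi$ have maximum risk $R^2<\infty$, and put $W=\widehat\Psi-\Psi(P_0)$, so that $\E_0W^2\le R^2$. The bias of $\widehat\Psi$ under $P_{g_k}$ is $\E_0[L_{g_k}W]-(\Psi(P_{g_k})-\Psi(P_0))$, and its absolute value is at most $R$. Letting $k\to\infty$ gives
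\begin{equation}\label{eq:bias}
\big|\E_0[LW]-\Delta\big|\le R .
\end{equation}
By Cauchy--Schwarz, $|\Delta|\le R+e^{n\|g\|^2/2}R$. Finally, $(1+\sqrt e)^2<8$.
\end{proof}

To produce oscillation we use Rademacher functions. Given a set $S\subset\mathbb{R}^d$ of finite positive volume, halve it repeatedly into pieces of equal volume. At step $k$, let $\rho_k$ equal $+1$ on one half and $-1$ on the other half of each current piece. Set $\rho_k=0$ outside $S$. Thus $\int\rho_k=0$, and $\rho_k^2=1$ on $S$.

\begin{fact}\label{fact:rad}
For every $w\in L^1(S)$, we have $\int_Sw\rho_k\to0$.
\end{fact}

\begin{proof}
The $\rho_k$ are orthogonal and have equal norms, so for $w\in L^2(S)$ this follows from Bessel's inequality. It extends to $L^1(S)$ by approximation, since $|\rho_k|\le1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lb}}\label{app:lb}

\subsection{The Gaussian Sequence Model}

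Let $u=\hth/\|\hth\|_2$, or any unit vector if $\hth=0$. With $e_k$ the $k$th coordinate vector, set
\[
g_k=tu+\tfrac12\sqrt r\,e_k,\qquad t=\tfrac12\sqrt{\min\{r,1/n\}} .
\]
Then $\|g_k\|\le\sqrt r$, so $\hth+g_k\in\Theta(r)$. Since $e_k\wto0$, we have $g_k\wto tu$, where $\|tu\|^2\le1/n$, and
\[
Q(\hth+g_k)-Q(\hth)=2\ip{\hth}{g_k}+\|g_k\|^2\ \longrightarrow\ \Delta=2t\|\hth\|_2+t^2+\frac r4 .
\]
Hence $\Delta^2\ge r^2/16+\|\hth\|_2^2\min\{r,1/n\}$, and Lemma~\ref{lem:weak} gives the claim. \qed

\subsection{The Integral of the Squared Density}

Assume $r>0$, since otherwise there is nothing to prove. Put $m=\min\{r/M,1/n\}$. It suffices to show that $\Risk^f\ge r^2/64$ and $\Risk^f\ge\gamma m/64$.

\medskip
\noindent{\bf The term $r^2$: } Take any set $S$ of volume $2/M$, and let $h=(M/2)\mathbf{1}_S$. Both $h$ and $h(1+\rho_k)$ are densities bounded by $M$. With $a=\sqrt{r/(2M)}\le1$, define
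\[
f_0=(1-a)\hf+ah,\qquad f_k=(1-a)\hf+ah(1+\rho_k).
\]
By convexity these are densities bounded by $M$. They lie within squared distance $2Ma^2=r$ of $\hf$, and so belong to $\mathcal{F}(r)$.

Take $f_0$ as the base. Then $f_k=(1+g_k)f_0$, where $g_k=ah\rho_k/f_0$ on $S$ and $g_k=0$ elsewhere, so $|g_k|\le1$. For $w\in L^2(f_0)$, the function $ahw$ is integrable because $ah\le f_0$. Fact~\ref{fact:rad} gives $\ip{g_k}{w}=\int ahw\rho_k\to0$, that is, $g_k\wto0$. It also gives
\[
T(f_k)-T(f_0)=2a\int f_0h\rho_k+a^2\int h^2\ \longrightarrow\ \frac{a^2M}{2}=\frac r4 .
\]
By Lemma~\ref{lem:weak}, $\Risk^f\ge r^2/64$.

\medskip
\noindent{\bf The term $\gamma m$: } If $\gamma\le M^2m$, then $\gamma m\le r^2$ and the previous bound suffices. Otherwise $t=\sqrt{m/\gamma}$ is less than $1/M$. Take $\hf$ as the base, let $\tau=\int\hf^2\le M$, and set
\[
g=t(\tau-\hf),\qquad f=(1+g)\hf .
\]
Under $\hf$, the function $g$ has mean zero and $\|g\|^2=t^2\gamma=m\le1/n$. Moreover,
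\[
g\ge-tM\ge-1,\qquad f\le\hf+t\hf\,(M-\hf)\le M,\qquad\|f-\hf\|_2^2=\int g^2\hf^2\le Mm\le r .
\]
Thus $f\in\mathcal{F}(r)$. Since $\int g\hf^2=-t\gamma$,
\[
T(f)-T(\hf)=-2t\gamma+\int g^2\hf^2\le-2t\gamma+Mt^2\gamma\le-t\gamma=-\sqrt{\gamma m}.
\]
Lemma~\ref{lem:weak}, applied to the constant sequence $g_k=g$, gives $\Risk^f\ge\gamma m/8$. \qed

\subsection{The Expected Conditional Covariance}\label{app:cov}

Under the base law, let $X$ be uniform and, given $X$, let $A$ and $Y$ be independent Bernoulli variables with means $\hpi=\hpi(X)$ and $\hmu=\hmu(X)$. This law lies in $\mathcal{G}(r,s)$ and has $\psi=0$. Define
\[
U=\frac{A-\hpi}{\hpi(1-\hpi)},\qquad V=\frac{Y-\hmu}{\hmu(1-\hmu)} .
\]
Then $|U|,|V|\le1/\varepsilon$. Given $X$, the variables $U$ and $V$ are independent with mean zero, and
\[
\E_0[U(A-\hpi)\mid X]=\E_0[V(Y-\hmu)\mid X]=1 .
\]
Using the Rademacher functions of $[0,1]^d$, set
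\begin{equation}\label{eq:gk}
g_k=\rho_k(X)\,(\alpha U+\beta V)-tUV,
\end{equation}
where $\alpha=\varepsilon\sqrt s/3$, $\beta=\varepsilon\sqrt r/3$ and $t=\varepsilon^2/(3\sqrt n)$. Then $|g_k|\le1$ and $\E_0[g_k\mid X]=0$. So $1+g_k$ defines a law under which $X$ is still uniform. Its conditional expectations are $\E_k[\,\cdot\mid X]=\E_0[\,\cdot\,(1+g_k)\mid X]$, and conditional independence under the base gives
\[
\E_k[A-\hpi\mid X]=\alpha\rho_k,\qquad\E_k[Y-\hmu\mid X]=\beta\rho_k,\qquad\E_k[(A-\hpi)(Y-\hmu)\mid X]=-t .
\]
The first two identities show that this law lies in $\mathcal{G}(r,s)$. Together with the third, they show that its conditional covariance is $-t-\alpha\beta\rho_k^2=-t-\alpha\beta$. Thus $\Delta=-(t+\alpha\beta)$.

For $w\in H$, Fact~\ref{fact:rad} gives
\[
\ip{\rho_k(\alpha U+\beta V)}{w}=\int\rho_k(x)\,\E_0[(\alpha U+\beta V)w\mid X=x]\,dx\ \longrightarrow\ 0 .
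\]
Hence $g_k\wto-tUV$, and $\|tUV\|^2\le t^2/\varepsilon^4\le1/n$. By Lemma~\ref{lem:weak},
\[
\Risk^{\rm cov}\ge\frac{(t+\alpha\beta)^2}{8}\ge\frac{\varepsilon^4}{648}\Big(rs+\frac1n\Big).
\]
This completes the proof of Theorem~\ref{thm:lb}. \qed

\section{Proof of Theorem~\ref{thm:ub}}

Direct expansion shows that the three biases are $-\|\theta-\hth\|_2^2$, $-\|f-\hf\|_2^2$ and $\int(\pi-\hpi)(\mu-\hmu)$. Their squares are at most $r^2$, $r^2$ and $rs$. The first two variances equal $4\|\hth\|_2^2/n$ and $4\operatorname{var}_f(\hf(X))/n$. The third is at most $1/n$, because each summand of $\widehat\psi$ lies in $[-1,1]$. \qed

\section{Proof of Proposition~\ref{prop:ext}}

\noindent{\bf Part 1: } For the lower bound, apply Lemma~\ref{lem:weak} with $g_k=\sqrt r\,e_k$, for which $g=0$ and $\Delta=r$. For the upper bound, the estimator $\widehat Q+r/2$ has bias in $[-r/2,r/2]$ and variance $4\|\hth\|_2^2/n$.

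\medskip
\noindent{\bf Part 2: } The upper bound is in Theorem~\ref{thm:ub}. For the lower bound, use \eqref{eq:gk} with $t=0$, $\alpha=\sqrt s$ and $\beta=\pm\sqrt r$. By hypothesis $|g_k|\le1$. As in Appendix~\ref{app:cov}, the perturbed laws lie in the model, $g_k\wto0$ and $\Delta=\mp\sqrt{rs}$. In the proof of Lemma~\ref{lem:weak} we now have $\E_0L=1$ and $\E_0L^2=K(0)=1$, so $L=1$. Then \eqref{eq:bias} gives $|\E_0W\pm\sqrt{rs}|\le R$ for both signs, and therefore $R\ge\sqrt{rs}$.

\medskip
\noindent{\bf Part 3: } Assume $r,s>0$. Clip $\hpi$ to $[\sqrt s/2,\,1-\sqrt s/2]$ and $\hmu$ to $[\sqrt r/2,\,1-\sqrt r/2]$, and build the base law and $U,V$ from the clipped functions. Then $|U|\le2/\sqrt s$ and $|V|\le2/\sqrt r$. Use \eqref{eq:gk} with $t=0$, $\alpha=\sqrt s/4$ and $\beta=\sqrt r/4$, so that $|g_k|\le1$ and $g_k\wto0$. Under the base and perturbed laws, $\pi$ and $\mu$ are uniformly within $3\sqrt s/4$ and $3\sqrt r/4$ of the original pilots, so these laws lie in the model. Since $\Delta=-\sqrt{rs}/16$, Lemma~\ref{lem:weak} gives $\Risk^{\rm cov}\ge rs/1024$. \qed

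\end{document}
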